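\documentclass[reqno,a4paper,10pt]{amsart}
\usepackage{enumitem}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[utf8]{inputenc}

\title[Phase transitions in minor-closed classes]{Phase transitions in sparse random graphs from minor-closed classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}[1]{\medskip\noindent\textbf{Proof of Lemma \ref{#1}}.}
\setlist[enumerate]{label=(\roman*)}

\begin{document}

\begin{abstract}
Let $A(n,m)$ be a uniformly random graph with $n$ labelled vertices and $m$ edges from a proper minor-closed class that is closed under adding isolated vertices and bridges. We show that in every such class the giant component emerges at $m=n/2+O(n^{2/3})$ and then has about $2m-n$ vertices. This linear law breaks down at $m=n-\Theta(n^{\theta})$, where $\theta$ depends on the class, and we determine $\theta$ for every class. Its possible values are exactly $0$, $1/2$, $3/5$, and the numbers $r/(3r+2)$ and $(2r-1)/(4r+1)$ for $r\geq1$. The value $3/5$, known from planar graphs, occurs if and only if the class contains all $2$-regular graphs. In that case we find the asymptotic orders of the giant component and of its complement for all supercritical $m\leq n+o(n)$, in terms of a single constant of the class. Within this family of classes, our results answer a question of Kang, Mo{\ss}hammer, and Spr\"ussel.
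\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Erd\H{o}s and R\'enyi \cite{ER} discovered that the uniform random graph $G(n,m)$ with $n$ vertices and $m$ edges acquires a giant component when $m$ passes $n/2$. By results of Bollob\'as \cite{Bol} and {\L}uczak \cite{Luc}, this happens in a window of width $n^{2/3}$, and for $m=n/2+s$ with $n^{2/3}\ll s\ll n$ the giant component has about $4s$ vertices. We write $H_1,H_2,\ldots$ for the components of a graph in decreasing order of their numbers of vertices $|H_i|$. Our asymptotic notation follows \cite{Jan}.

Forbidding a minor changes this picture. {\L}uczak and Pittel \cite{LP} found the same window in random forests, but a giant component with only about $2s$ vertices. Kang and {\L}uczak \cite{KL} proved the same for random planar graphs. They also discovered a \emph{second} phase transition, in which the giant component covers almost all vertices. Kang, Mo{\ss}hammer, and Spr\"ussel \cite{KMS} extended both results to orientable surfaces.

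\begin{thm}[\cite{KL,KMS}]\label{thm:known}
Consider a uniformly random graph with $n$ vertices and $m=n+t$ edges that embeds on a fixed orientable surface, where $t=o(n/\log^{2/3}n)$. Then $n-|H_1|=\Theta_p(\varrho)$, where
\begin{enumerate}
\item $\varrho=|t|$ if $t/n^{3/5}\to-\infty$;
\item $\varrho=n^{3/5}$ if $t/n^{3/5}$ converges;
\item $\varrho=(n/t)^{3/2}$ if $t/n^{3/5}\to\infty$.
\end{enumerate}
\end{thm}

They asked which other classes have such a transition \cite[Question 1.4]{KMS}. Their method applies when membership in the class is decided by the kernel and the asymptotic number of cubic kernels is known, as for cactus graphs and series-parallel graphs. Outerplanar graphs already violate the first condition. Kang and Missethan \cite{KM} established the first transition for them and left the second one open. For a general minor-closed class neither condition is available.

In this paper we treat all minor-closed classes to which bridges and isolated vertices may be added, without using an asymptotic enumeration of any of them. The first transition turns out to be the same in all these classes. The second one is not: there are infinitely many critical exponents, and we list them all.

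\subsection{Main results}
We call a minor-closed class $\cA$ \emph{bridge-closed} if it is non-empty, does not contain all graphs, and is closed under adding an isolated vertex and under adding an edge between two different components. The last property is the bridge-addability of McDiarmid, Steger, and Welsh \cite{MSW}. Examples are the classes whose excluded minors are $2$-connected, the graphs on any fixed surface, and the graphs without $k$ disjoint cycles. Let $A(n,m)$ be chosen uniformly from the set $\cA(n,m)$ of graphs in $\cA$ with vertex set $\{1,\ldots,n\}$ and $m=m(n)$ edges.

\begin{thm}\label{thm:first}
Let $\cA$ be bridge-closed and $m=n/2+s$. For each fixed $i$ the following holds in $A(n,m)$.
\begin{enumerate}
\item If $s^3/n^2\to-\infty$, then $|H_1|=o_p(n^{2/3})$.
\item If $s=O(n^{2/3})$, then $|H_i|=\Theta_p(n^{2/3})$.
\item If $s^3/n^2\to\infty$ and $n-m\geq n^{3/4}$, then $|H_1|=2s+O_p((n-m)^{2/3})$, and $|H_i|=\Theta_p((n-m)^{2/3})$ for $i\geq2$.
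\end{enumerate}
\end{thm}

The second transition is governed by the following test graphs.

\begin{definition}\label{def:petal}
A \emph{petal} of \emph{rank} $r\geq1$ is a tree with $r+1$ leaves and all inner vertices of degree three, whose edges are marked in one of two ways. In a \emph{full petal} all $2r-1$ edges are marked. In a \emph{fan petal} the marked edges are the $r$ edges of a leaf-to-leaf path through all inner vertices. The \emph{slope} of a petal is the number of marked edges divided by the number of leaves.

To form the \emph{flower} of order $p\geq3$, take $p$ copies of the petal, identify all leaves of all copies to one vertex, and replace each marked edge by a path of length $p$. A class \emph{admits} a petal if it contains all its flowers.

We put $\alpha(\cA)=3$ if $\cA$ contains all $2$-regular graphs. If it does not, but contains all disjoint unions of triangles, we put $\alpha(\cA)=2$. In the remaining case $\alpha(\cA)$ is the supremum of the slopes of the admitted petals, or $0$ if there is none. Finally,
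\[
\theta(\cA):=\frac{\alpha(\cA)}{\alpha(\cA)+2}.
\]
\end{definition}

\begin{thm}\label{thm:second}
Let $\cA$ be bridge-closed, $\theta=\theta(\cA)$, and $m=n-k$ with $1\leq k=o(n)$.
\begin{enumerate}
\item If $k\gg n^\theta+\log n$, then whp\footnote{With high probability, that is, with probability $1-o(1)$ as $n\to\infty$.} $n-|H_1|=(2+o(1))k$.
\item If $\theta>0$ and $k=O(n^\theta)$, then whp $n-|H_1|=2k+\Theta(n^\theta)$.
\item The values taken by $\theta$ on bridge-closed classes are exactly
\[
0,\ \frac15,\ \frac14,\ \frac3{11},\ \ldots,\ \frac{r}{3r+2},\ \ldots,\ \frac13,\ \frac5{13},\ \frac7{17},\ \ldots,\ \frac{2r-1}{4r+1},\ \ldots,\ \frac12,\ \frac35,
\]
and $\theta=3/5$ if and only if $\cA$ contains all $2$-regular graphs.
\end{enumerate}
\end{thm}

For example, $K_t$-minor-free graphs have $\theta=3/5$ for every $t\geq4$. Graphs without a $C_4$-minor and graphs without two disjoint cycles have $\theta=1/2$. No exponent lies strictly between these two values.

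Our last result shows that every class with $\theta=3/5$ has the entire transition of Theorem \ref{thm:known}, and it gives the constants. The \emph{core} of a graph is its largest subgraph of minimum degree at least two. The \emph{excess} is the number of edges of the core minus the number of its vertices. Let $a_\ell$ be the number of labelled cubic multigraphs on $2\ell$ vertices all of whose simple subdivisions lie in $\cA$, where each multigraph is counted with its compensation factor \cite{JKLP}.

\begin{thm}\label{thm:sharp}
Let $\cA$ be bridge-closed and contain all $2$-regular graphs. Then the limit $\gamma=\lim_{\ell\to\infty}(a_\ell/(2\ell)!)^{1/\ell}$ exists in $(0,\infty)$. Suppose that $m-n/2\gg n^{2/3}$ and $m\leq n+o(n)$, and let $u$ be the unique solution in $(0,n)$ of
\begin{equation}\label{eq:state}
m=n-\frac u2+\frac{n-u}{3}\left(\frac{\gamma}{u}\right)^{2/3}.
\end{equation}
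Then whp $A(n,m)$ satisfies the following.
\begin{enumerate}
\item $n-|H_1|=(1+o(1))u$ and $|H_1|=(1+o(1))(n-u)$.
\item The excess is $(1/3+o(1))(n-u)(\gamma/u)^{2/3}$.
\item The core has $(1+o(1))(n-u)(\gamma/u)^{1/3}$ vertices.
\end{enumerate}
In addition, $|H_i|=\Theta_p(u^{2/3})$ for each fixed $i\geq2$.
\end{thm}

For $m=n+t$ we get $u\sim2|t|$ if $t/n^{3/5}\to-\infty$, and $u\sim\gamma(n/(3t))^{3/2}$ if $n^{3/5}\ll t\ll n$. At $t=0$ we get $u\sim(2/3)^{3/5}\gamma^{2/5}n^{3/5}$. On every orientable surface $\gamma=79^{3/2}/54$ by \cite{FKMS}. For planar graphs, Kang and {\L}uczak \cite{KL} obtained the asymptotic number of vertices outside the complex components when $n^{3/5}\ll t\ll n^{2/3}$, and expected the upper restriction on $t$ to be replaceable by $t\ll n$. Theorem \ref{thm:sharp} covers that whole range. For outerplanar graphs $a_\ell$ counts cubic cactus multigraphs, so $\gamma=3\sqrt3/2$ by \cite{KM}.

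\section{Proof strategy}\label{sec:strategy}
We fix a bridge-closed class $\cA$ and write $\alpha=\alpha(\cA)$. The letter $C$ denotes positive constants that depend only on $\cA$ and may change from line to line. By passing to subsequences we may distinguish cases according to the limiting behaviour of $m$.

Sums over graphs run over isomorphism classes. The \emph{weight} of a graph $F$ is $w(F)=1/|\mathrm{Aut}(F)|$, where automorphisms of multigraphs act on half-edges. Thus the total weight of a family on $v$ vertices is its labelled count, with compensation factors, divided by $v!$. We use four known results.

\begin{lem}[\cite{RS,NSTW,AST,EP}]\label{lem:tools}
\begin{enumerate}
\item The class $\cA$ has finitely many excluded minors.
\item The graphs in $\cA$ with $v$ vertices have total weight at most $C^v$.
\item For $0<\beta<1$, every graph in $\cA$ with $v$ vertices has a set of at most $C\beta v$ vertices whose deletion leaves components of order at most $\beta^{-2}$.
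\item A multigraph without $M$ vertex-disjoint cycles has a set of $O_M(1)$ vertices meeting all cycles.
\end{enumerate}
\end{lem}

Part (iii) is the usual iteration of the separator theorem. Fix $h\geq3$ such that all excluded minors have at most $h-2$ vertices.

\begin{lem}\label{lem:stretch}
\begin{enumerate}
\item If a graph in $\cA$ has a possibly closed path with at least $h$ inner vertices, all of degree two, then subdividing an edge of this path gives a graph in $\cA$.
\item A graph lies in $\cA$ if every union of at most $h$ of its components does.
\end{enumerate}
\end{lem}

\begin{definition}
For a graph with $n$ vertices and $m$ edges we denote by
\begin{itemize}
\item $\Gamma$ its core and $\ell$ its excess;
\item $Y$ the union of the components of $\Gamma$ that are cycles;
\item $c=|\Gamma|$, $c_0=|Y|$, and $c_1=c-c_0$;
\item $\kappa=n-m+\ell$ the number of tree components, and $N$ the number of vertices outside them;
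\item $D=n-2\kappa$ and $b=(\kappa+1)^{2/3}$.
\end{itemize}
The \emph{kernel} $K$ arises from $\Gamma-Y$ by suppressing all vertices of degree two. An edge of $K$ is \emph{long} if it carries at least $h$ vertices in $\Gamma$, and \emph{short} otherwise. The \emph{skeleton} $S$ arises from $\Gamma-Y$ by leaving exactly $h$ vertices on each long edge. We write $v=|S|$ and $j=j(S)$ for the number of long edges.
\end{definition}

Since $\cA$ is bridge-closed, a graph lies in $\cA$ if and only if its core does. By Lemma \ref{lem:stretch}, this is equivalent to $S\cup Y\in\cA$. From now on, all cores and skeletons lie in $\cA$. A kernel has at most $2\ell$ vertices and $3\ell$ edges, so $j\leq3\ell$ and $j\leq v\leq C\ell$. Hence the skeletons of excess $\ell$ have total weight at most $C_0^\ell$ for a constant $C_0$. The graphs $\Gamma-Y$ with skeleton $S$ and $c_1$ vertices have total weight $w(S)B_S(c_1)$, where
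\begin{equation}\label{eq:B}
B_S(c_1):=[x^{c_1}]\frac{x^v}{(1-x)^{j}}=\binom{c_1-v+j-1}{j-1},
\end{equation}
the last expression being valid for $j\geq1$ and $c_1\geq v$.

Let $T(z)$ and $U(z)=T(z)-T(z)^2/2$ be the exponential generating functions of rooted and unrooted trees. The number of graphs in $\cA(n,m)$ with core isomorphic to $\Gamma$ is $n!\,w(\Gamma)[z^n]T(z)^cU(z)^\kappa/\kappa!$. As is customary for random forests \cite{Bri,LP}, we read this coefficient as a probability. Let $N_c,\xi_1,\xi_2,\ldots$ be independent, with each $\xi_i$ distributed as $\xi$, where $\EE z^{N_c}=T(z/e)^c$ and $\EE z^{\xi}=2U(z/e)$. Then $\EE\xi=2$ and $\PP[\xi=i]\sim\sqrt{2/\pi}\,i^{-5/2}$. Put
\begin{gather*}
\Delta_\kappa=\xi_1+\cdots+\xi_\kappa-2\kappa,\qquad f_\kappa(d)=\PP[\Delta_\kappa=d],\\
g_c(d)=\PP[N_c=d],\qquad q_\kappa(c)=\PP[\Delta_\kappa+N_c=D].
\end{gather*}
With $\kappa_0=\max(n-m,0)$ and $\ell_0=\max(m-n,0)$ we have $\kappa-\kappa_0=\ell-\ell_0\geq0$. The core of $A(n,m)$ is isomorphic to $\Gamma$ with probability proportional to the \emph{mass}
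\begin{equation}\label{eq:mass}
W(\Gamma):=w(\Gamma)\phi(\ell)q_\kappa(c),\qquad\text{where}\quad\phi(\ell):=\prod_{i=\kappa_0+1}^{\kappa}\frac1{2i}.
\end{equation}
We denote the total mass by $Z$. Given the core, the orders of the tree components (listed at random) and $N$ are distributed as $(\xi_1,\ldots,\xi_\kappa,N_c)$ conditioned to have sum $n$. Given also $N$, the trees attached to the core form a uniform forest with $c$ prescribed roots.

\begin{lem}\label{lem:f}
\begin{enumerate}
\item There is a bounded, continuous, positive density $\psi$ such that $\sup_d|bf_\kappa(d)-\psi(d/b)|\to0$ as $\kappa\to\infty$.
\item As $d/b\to\infty$, we have $f_\kappa(d)\sim\kappa\PP[\xi=d]$ uniformly in $\kappa\geq1$.
\item For each $L$ we have $f_\kappa(d)\leq C_Lb^{-1}e^{Ld/b}$ for all $d\leq0$ and all $\kappa$.
\end{enumerate}
\end{lem}

Part (i) is Gnedenko's local limit theorem \cite[\S50]{GK}. For (ii) see \cite{Bri} or \cite[Theorem 2.4]{Ber}; for bounded $\kappa$ it is elementary.

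Informally, the proofs run as follows. We first show that $n-|H_1|\approx2\kappa=2(n-m)+2\ell$, so that everything depends on the excess. In \eqref{eq:mass}, one more unit of excess costs a factor of order $1/\kappa$, while a long edge gains a factor of order $(n/\ell)^{1/2}$. If the class allows $\alpha$ long edges per unit of excess, these effects balance when $\kappa\approx(n/\ell)^{\alpha/2}$. Near $m=n$ we have $\kappa\approx\ell$, which gives $\ell\approx n^\theta$. The symmetry between $p$ copies of a petal costs another factor $1/p!$, and this is why a slope has denominator $r+1$ and not $r$. The main structural step is to show that no skeleton does better than the test graphs of Definition \ref{def:petal}. For Theorem \ref{thm:sharp} we make the balance exact by inserting a single pendant cycle.

Sections \ref{sec:first}--\ref{sec:sharp} derive the theorems from a series of lemmas, which are proved in Section \ref{sec:aux}.

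\section{Trees and cores: proof of Theorem \ref{thm:first}}\label{sec:first}
Given a non-empty core, the orders of the tree components have density $g_c(D-\Delta_\kappa)/q_\kappa(c)$ with respect to the law of $(\xi_1,\ldots,\xi_\kappa)$. We begin by bounding this density.

\begin{lem}\label{lem:given}
Suppose that $D/b\to\infty$, and condition on a core with $1\leq c\leq D/2$. Then
\begin{enumerate}
\item $q_\kappa(c)\geq g_c(D)/C$;
\item $g_c(D-d)/q_\kappa(c)\leq C\exp\left(\max(-d,0)c^2/D^2\right)$ for $d\leq D/2$;
\item $\PP[b<N\leq D/2]\leq Cb/D$ and $\PP[N\leq D/2]\leq C\kappa/(cD)$.
\end{enumerate}
\end{lem}

A double counting argument, adapted from \cite{KM}, then yields a unique giant component whenever the core is not too large.

\begin{lem}\label{lem:giant}
Suppose that in $A(n,m)$ we have $D/b\to\infty$ and $c/D\to0$ in probability, and $c=O_p(D/\sqrt b)$. Then $|H_1|=D+O_p(b)$. If also $\kappa\to\infty$ in probability, then $|H_i|=\Theta_p(b)$ for each $i\geq2$.
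\end{lem}

To check these conditions we estimate masses. Put $D_0=n-2\kappa_0$, $b_0=(\kappa_0+1)^{2/3}$, and $\mu=D_0/b_0$. For $0<\eps\leq1/2$ let
\[
\cY(\eps):=\sum\nolimits_{Y}w(Y)(1-\eps)^{|Y|}\leq\eps^{-1/2},
\]
where $Y$ runs over the $2$-regular graphs in $\cA$, including the graph without vertices.

\begin{lem}\label{lem:mass}
Let $0<\eps\leq1/2$ and $x=1-\eps$.
\begin{enumerate}
\item The sum of $w(\Gamma)x^c$ over all cores with excess $\ell$ and at most $J$ long edges is at most $C_0^\ell\eps^{-\min(J,3\ell)}\cY(\eps)$.
\item The graphs $Y$ with $|Y|\leq1/\eps$ contribute at least half of $\cY(\eps)$.
\item We have $q_\kappa(c)\leq x^ce^{n\eps^2}$. If $\kappa_0\geq1$ and $\eps^2\leq L/b_0$, then $q_\kappa(c)\leq C_Lb_0^{-1}x^ce^{|D_0|\eps^2}$.
\item Let $S$ be a skeleton with $j\geq1$ and $\ell_0\leq\ell=o(n)$, and let $\kappa_0=o(n)$. The cores with skeleton $S$ have total mass at least $n^{-C}C^{-\ell}w(S)\phi(\ell)(n/\ell)^{j/2}$.
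\end{enumerate}
\end{lem}

Above the first window we distinguish two regimes:
\begin{enumerate}[label=(R\arabic*)]
\item $m-n/2\gg n^{2/3}$ and $n-m\geq n^{3/5}$;
\item $n-n^{3/5}<m\leq n+o(n)$, and in addition $m<n$ or $\alpha=3$.
\end{enumerate}
Note that $\mu\to\infty$ in (R1). In (R2) we put $\Lambda=n^{3/5}+\ell_0$.

\begin{lem}\label{lem:upper}
\begin{enumerate}
\item If $m=n/2+O(n^{2/3})$, then $\ell=O_p(1)$ and $c=O_p(n^{1/3})$.
\item In \textup{(R1)}, whp $\ell=O(\mu)$ and $c=O(D_0/\sqrt{b_0})$.
\item In \textup{(R2)}, whp $\ell=O(\Lambda)$ and $c=O(\sqrt{\Lambda n})$.
\end{enumerate}
\end{lem}

In (R1) we have $\mu=O(\kappa_0)$ and $\mu=o(D_0)$, so whp $\kappa=\Theta(\kappa_0)$ and $D\sim D_0$. In (R2) with $m<n$, whp $\kappa=O(n^{3/5})$ and $c=O(n^{4/5})$. Lemma \ref{lem:giant} applies in both cases. Hence, whenever $m-n/2\gg n^{2/3}$ and $m<n$,
\begin{equation}\label{eq:fragment}
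n-|H_1|=2(n-m)+2\ell+O_p\left((n-m+\ell)^{2/3}\right).
\end{equation}
If $n-m\geq n^{3/4}$, then $\mu=O(b_0)$, and Theorem \ref{thm:first}(iii) follows.

For part (ii), condition on a core with $\ell\leq L$ and $c\leq Ln^{1/3}$, as Lemma \ref{lem:upper}(i) permits. Here $b=\Theta(n^{2/3})$ and $N_c=O_p(b)$, so $q_\kappa(c)=\Omega(1/b)$ by Lemma \ref{lem:f}(i). The sum of half of the $\xi_i$ takes any given value with probability $O(1/b)$. Therefore $N_c$ and the other half of the $\xi_i$ have a bounded joint density with respect to their unconditioned law. Under that law the $i$-th largest of these $\xi_i$ is $\Theta_p(b)$. Applying this to both halves proves (ii).

For part (i), let $\chi_i$ be the expectation of $\sum_k|H_k|^2/n$ in $A(n,i)$. Adding a bridge shows that
\[
(i+1)|\cA(n,i+1)|\geq|\cA(n,i)|\,(n^2-n\chi_i)/2.
\]
We claim that $\chi_i\leq n/|s|$ for all $i\leq m$. If this holds for all $i'<i$, then for these $i'$
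\[
\frac{n|\cA(n,i')|}{|\cA(n,i'+1)|}\leq\frac{1-2|s|/n}{1-1/|s|}\leq1-\frac{|s|}n.
\]
A given path of length $k$ lies in $A(n,i)$ with probability at most $|\cA(n,i-k)|/|\cA(n,i)|$. Summing over paths gives $\chi_i\leq\sum_{k\geq0}(1-|s|/n)^k=n/|s|$, as claimed. Thus $|H_1|=O_p(n/\sqrt{|s|})$, which completes the proof of Theorem \ref{thm:first}.

\section{Petals and long edges: proof of Theorem \ref{thm:second}}\label{sec:second}
The next lemma is the structural core of the classification.

\begin{lem}\label{lem:structure}
To each skeleton $S$ one can assign an integer $p=p(S)$ with $0\leq p\leq C\ell$ such that
\[
j\leq\alpha(\ell+p)+C,
\]
and such that the skeletons with given $\ell$ and $p$ have total weight at most $C^\ell/p!$.
\end{lem}

The test graphs show that this is best possible.

\begin{lem}\label{lem:examples}
Let $\alpha>0$. For a set of values $\ell$ with bounded gaps there are a skeleton $S$ of excess $\ell$ and an integer $0\leq p\leq\ell+1$ with $j\geq\alpha(\ell+p)-C$ and $w(S)\geq C^{-\ell}/p!$.
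\end{lem}

Let $m=n-k$ with $1\leq k=o(n)$, and put $M=n^\theta$. We denote by $Z_\ell$ the mass of the cores of excess $\ell$. By Lemma \ref{lem:upper} we may ignore $\ell>n/4$. For $\ell\geq1$ put
\[
y=y(\ell):=(M/\ell)^{1+\alpha/2},\qquad\text{so that}\qquad(n/\ell)^{\alpha/2}=\ell y.
\]
We use \eqref{eq:B}, the first bound of Lemma \ref{lem:mass}(iii) with $\eps=(\ell/n)^{1/2}$, Lemma \ref{lem:structure}, and $\phi(\ell)\leq1/\ell!$. They give
\begin{equation}\label{eq:Zl}
Z_\ell\leq n^C\frac{C^\ell}{\ell!}\sum_{p\leq C\ell}\frac{(\ell y)^{\ell+p}}{p!}\leq n^C\left(Cy\max(1,y)^C\right)^\ell.
\end{equation}
Also $Z_0\leq n^C$, and the empty core gives $Z\geq f_k(n-2k)\geq n^{-C}$ by Lemma \ref{lem:f}(ii). If $\ell/M$ exceeds a suitable constant, then $Z_\ell\leq n^C2^{-\ell}$. Hence whp
\begin{equation}\label{eq:lup}
\ell=O(n^\theta+\log n).
\end{equation}
Together with \eqref{eq:fragment} this proves (i).

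Now let $\theta>0$ and $k\leq LM$. Take $S$ and $p$ from Lemma \ref{lem:examples} with $\ell\sim\delta_0M$, where $\delta_0>0$ is small. Then $y\geq2$, so $(\ell y)^p\geq p!$. Moreover $\phi(\ell)\geq(C_LM)^{-\ell}$. Lemma \ref{lem:mass}(iv) yields
\[
Z\geq n^{-C}\left(\frac{\ell y}{C_LM}\right)^\ell=n^{-C}\left(\frac{(M/\ell)^{\alpha/2}}{C_L}\right)^\ell\geq e^{\delta_0M}
\]
if $\delta_0$ is small enough in terms of $L$. On the other hand, \eqref{eq:Zl} gives
\[
\sum\nolimits_{\ell\leq\delta M}Z_\ell\leq n^C\exp\left(C\delta\log(1/\delta)M\right).
\]
So whp $\ell\geq\delta M$ for some small $\delta>0$. With \eqref{eq:lup} and \eqref{eq:fragment} we obtain (ii).

The slopes of petals are $r/(r+1)$ and $(2r-1)/(r+1)$. A supremum of slopes is therefore a slope or equals $2$; note that $1$ is itself a slope. This gives the list in (iii) and the characterisation of $3/5$.

It remains to realise each value. Forests have $\alpha=0$, graphs without a $C_4$-minor have $\alpha=2$, and planar graphs have $\alpha=3$. Consider the graphs in which one vertex meets all cycles and each block has cycle rank at most $r$. This class is bridge-closed and admits exactly the petals of rank at most $r$, so $\alpha=(2r-1)/(r+1)$. Its outerplanar members form a bridge-closed class too. It admits the fan petal of rank $r$, but no full petal of rank at least two, since the flowers of the latter have $K_{2,3}$-minors. So it has $\alpha=r/(r+1)$. This proves Theorem \ref{thm:second}.

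\section{Cubic kernels and lollipops: proof of Theorem \ref{thm:sharp}}\label{sec:sharp}
In this section $\alpha=3$. To \emph{insert a lollipop} into a long edge of a kernel, we split it into two long edges and join the new vertex by a long edge to a second new vertex carrying a long loop. This raises $\ell$ by $1$, $j$ by $3$, and $v$ by $3h+2$. Let $\lambda(S)$ be the number of lollipops of $S$, that is, the number of ways to undo such an insertion. An insertion changes $\lambda$ by $O(1)$. It doubles the number of automorphisms fixing the chosen edge, because the new loop can be reversed.

Loop insertions in kernels were used by Kang and Missethan \cite{KM2}. The idea of deducing ratio asymptotics from a growth constant through local insertions goes back to Kesten \cite{Kes}; see also \cite{BCR,McD}. Separators were used to count graphs by Dvo\v{r}\'ak and Norine \cite{DN}.

Let $\cK_\ell$ consist of the connected cubic multigraphs on $2\ell$ vertices such that each simple subdivision, together with any disjoint cycles, lies in $\cA$. We regard them as skeletons with only long edges and write $k_\ell$ for their total weight. The union of the $\cK_\ell$ is closed under inserting and deleting lollipops. It contains the \emph{comb} of excess $\ell$: take a tree with $\ell+1$ leaves whose inner vertices have degree three and form a path, and add a loop at each leaf. The comb has weight at least $C^{-\ell}$.

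\begin{lem}\label{lem:growth}
The sequences $k_\ell^{1/\ell}$ and $(a_\ell/(2\ell)!)^{1/\ell}$ converge to the same $\gamma\in(0,\infty)$. For every $\delta>0$ there is $\eta>0$ such that, for large $\ell$,
\[
\sum\nolimits_S w(S)\eta^{3\ell-j(S)}\leq((1-\eta)\gamma)^\ell,
\]
where the sum is over the skeletons of excess $\ell$ with $j<(3-\delta)\ell$ or $|\lambda-3\ell/(2\gamma)|>\delta\ell$.
\end{lem}

\begin{lem}\label{lem:many}
In \textup{(R1)} and \textup{(R2)} we have $j\to\infty$ in probability. In \textup{(R1)}, whp $c\geq\sqrt{b_0}$.
\end{lem}

From these two lemmas we obtain the typical structure in terms of the still unknown excess.

\begin{lem}\label{lem:typical}
In \textup{(R1)} and \textup{(R2)}, whp $N\sim D$ and
\begin{equation}\label{eq:good}
1\ll\ell\ll D,\qquad c_1\sim c\sim\sqrt{3\ell D},\qquad j\sim3\ell,\qquad\lambda\sim\frac{3\ell}{2\gamma}.
\end{equation}
\end{lem}

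\begin{lem}\label{lem:conv}
If $1\leq c=o(d)$, then $\sum_i\PP[\xi=i]\,g_c(d-i)\sim g_c(d)$.
\end{lem}

A \emph{state} is a triple $\omega=(S,Y,c_1)$ that occurs in $A(n,m)$. Its probability is
\[
\pi(\omega)=w(S)w(Y)B_S(c_1)\phi(\ell)q_\kappa(c)/Z.
\]
We call $\omega$ \emph{good} if it satisfies \eqref{eq:good} and $\PP[N<D/2\mid\omega]=o(1)$. Here the error terms are fixed so that the state is good whp.

We consider insertions $\omega\to\omega'$ of a lollipop into $S$ that leave $Y$ and $c_1$ unchanged. If $\omega$ is good, all $j$ insertions lead to states. Indeed, $S$ has at least $h$ lollipops. Detaching their cycles and using Lemma \ref{lem:stretch}, we see that one more cycle may be added as a new component; then we restore the connections by bridges. If $\omega'$ is good and has $\kappa\geq1$, all its $\lambda$ deletions lead to states.

Let $\ell,\kappa,D$ refer to $\omega$, and let $S'$ be the skeleton of $\omega'$. The number
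\[
R(\omega):=\frac{\pi(\omega')/w(S')}{\pi(\omega)/w(S)}=\frac{B_{S'}(c_1)}{B_S(c_1)}\cdot\frac{1}{2(\kappa+1)}\cdot\frac{q_{\kappa+1}(c)}{q_\kappa(c)}
\]
does not depend on the chosen edge. If $\omega$ or $\omega'$ is good, the first factor is asymptotic to $(c_1/j)^3\sim(D/(3\ell))^{3/2}$ by \eqref{eq:B}. For the last factor we compare
\begin{align*}
q_\kappa(c)&=\sum\nolimits_df_\kappa(D-d)\,g_c(d),\\
q_{\kappa+1}(c)&=\sum\nolimits_df_\kappa(D-d)\sum\nolimits_i\PP[\xi=i]\,g_c(d-i).
\end{align*}
By Lemma \ref{lem:conv}, the terms with $d\geq D/3$ in the two sums agree asymptotically. These terms dominate the first sum if $\omega$ is good, and the second sum if $\omega'$ is good. Put
\[
X(\ell):=\frac{\gamma}{2(\kappa+1)}\left(\frac{D}{3\ell}\right)^{3/2},
\]
which is a decreasing function of $\ell$ while $D>0$. We have shown that $R(\omega)\geq(1-o(1))X(\ell)/\gamma$ if $\omega$ is good, and that $R(\omega)\leq(1+o(1))X(\ell)/\gamma$ if $\omega'$ is good.

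For every non-negative function $F$ of an insertion, double counting gives
\[
\sum_\omega\pi(\omega)R(\omega)\sum_{\text{insertions into }\omega}F=2\sum_{\omega'}\pi(\omega')\sum_{\text{deletions from }\omega'}F.
\]
Let $i\geq\max(1,\ell_0)$. First take $F=1/\lambda(S')$ if $\omega$ is good and $\ell\leq i$, and $F=0$ otherwise. Then take $F=1/(j(S)R(\omega))$ if $\omega'$ is good and $\ell\geq i$, and $F=0$ otherwise. Since $j/\lambda\sim2\gamma$ in good states, we obtain, uniformly in $i$,
\begin{equation}\label{eq:drift}
\begin{aligned}
\PP[\text{good},\,\ell\leq i]&\leq(1+o(1))X(i)^{-1}\,\PP[\ell\leq i+1],\\
\PP[\text{good},\,\ell\geq i+1]&\leq(1+o(1))X(i)\,\PP[\ell\geq i].
\end{aligned}
\end{equation}

The right side of \eqref{eq:state} decreases from $\infty$ to $n/2$ on $(0,n)$, so $u$ is well defined. Put $\ell^*=(n-u)(\gamma/u)^{2/3}/3$, so that $\ell=\ell^*$ corresponds to $\kappa=u/2$. Then $\nu:=\min(\ell^*,u/2)\to\infty$. Indeed, bounded $u$ would force $m-n=\Omega(n)$, and bounded $\ell^*$ would force $m-n/2=O(n^{2/3})$.

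Fix a small $\delta>0$. For large $n$ we have $X(i)\geq1+\delta/2$ if $i\leq\ell^*-\delta\nu$, and $X(i)\leq1/(1+\delta)$ if $i\geq\ell^*+\delta\nu$. We iterate \eqref{eq:drift} over $\lfloor\delta\nu\rfloor-2$ consecutive values of $i$ on either side, noting that the additive errors from states that are not good form a geometric series. This gives
\[
\PP\left[|\ell-\ell^*|>2\delta\nu\right]=O\left((1+\delta/3)^{-\delta\nu}\right)+o(1)=o(1).
\]
Thus whp $\ell\sim\ell^*$ and $2\kappa\sim u$. As $\ell^*=o(n-u)$, also $D\sim n-u$. Now \eqref{eq:good} gives $c\sim(n-u)(\gamma/u)^{1/3}$. In particular Lemma \ref{lem:giant} applies, and Theorem \ref{thm:sharp} follows.

\section{Proofs of auxiliary results}\label{sec:aux}
By Cayley's formula for rooted forests, for $1\leq c\leq d$,
\begin{equation}\label{eq:g}
g_c(d)=\frac cd\cdot\frac{d^de^{-d}}{d!}\prod_{i<c}\left(1-\frac id\right)=\Theta(cd^{-3/2})\prod_{i<c}\left(1-\frac id\right).
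\end{equation}
In particular, $\PP[N_c>M]\leq Cc/\sqrt M$. The product increases with $d$, and for $c\leq d/2$ its logarithmic derivative is at most $c^2/d^2$. For $1\leq c\leq d/2$ we deduce
\begin{align}
g_c(d)&\geq C^{-1}cd^{-3/2}e^{-c^2/d},\label{eq:g1}\\
g_c(d')&\leq C(d/d')^{3/2}g_c(d)&&\text{for }d'\leq d,\label{eq:g2}\\
g_c(d')&\leq C(d/d')^{3/2}e^{-c(c-1)/(4d')}g_c(d)&&\text{for }d'\leq d/2,\label{eq:g3}\\
g_c(d')&\leq Ce^{(d'-d)c^2/d^2}g_c(d)&&\text{for }d'\geq d.\label{eq:g4}
\end{align}

\pf{lem:stretch}
Suppose that the subdivided graph contains a model of an excluded minor. If an inner vertex of the path is unused, or if two consecutive ones lie in the same branch set, then the original graph has this minor too. Otherwise all inner vertices except the first and the last are singleton branch sets. There are at least $h-1$ of these, which is too many. This proves (i). For (ii), a model of an excluded minor meets at most $h$ components.

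\pf{lem:f}
Only (iii) needs a proof, and we may assume $\kappa\geq2$. The tail of $\xi$ gives $\EE e^{-t(\xi-2)}\leq\exp(Ct^{3/2})$ for all $t\geq0$. Split the summands into two halves. If $\Delta_\kappa=d$, one half has centred sum at most $d/2$. By Markov's inequality with $t=2L/b$, this has probability at most $C_Le^{Ld/b}$. The other half takes the required value with probability $O(1/b)$.

\pf{lem:given}
By Lemma \ref{lem:f}(i), the probability that $-D\leq\Delta_\kappa\leq0$ is bounded below. So \eqref{eq:g2} gives (i), and (ii) follows from (i), \eqref{eq:g2}, and \eqref{eq:g4}. For $d\leq D/2$, Lemma \ref{lem:f}(ii) and \eqref{eq:g3} give
\[
\PP[N=d]=\frac{f_\kappa(D-d)g_c(d)}{q_\kappa(c)}\leq\frac{C\kappa}{D}\,d^{-3/2}e^{-c(c-1)/(4d)}.
\]
Summing over $d>b$, and then over all $d$, proves (iii).

\pf{lem:giant}
Condition on the core. By Lemmas \ref{lem:given} and \ref{lem:f}, the probability that neither $N\leq b$ nor $|N-D|\leq Lb$ is small for large $L$. If $c=0$, then $N=0$.

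Suppose first that $N\leq b$, and condition on $N$. The orders of the trees are then the $\xi_i$ conditioned on $\Delta_\kappa=d$, where $d=D-N\gg b$. Let $E_i$ be the event that $\Delta_\kappa=d$, that all summands other than $\xi_i$ are at most $Lb$, and that their sum is within $Lb$ of its mean. These $\kappa$ events are disjoint. Each has probability at least $(1-\eps_L-o(1))\PP[\xi=d]$, where $\eps_L\to0$ as $L\to\infty$. By Lemma \ref{lem:f}(ii), their union has conditional probability at least $1-\eps_L-o(1)$. On $E_i$ the other summands have density $1+o(1)$ with respect to independent ones. So one tree has $D+O_p(b)$ vertices, and the orders of the others are as claimed.

Suppose now that $|N-D|\leq Lb$. On this event the orders of the trees have a bounded density by Lemma \ref{lem:given}(ii). So the largest ones are $O_p(b)$, and $\Theta_p(b)$ if $\kappa\to\infty$. Let $\widetilde N$ be $N$ minus the order of the largest component that contains a cycle. It remains to show that $\widetilde N=O_p(b)$.

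We use the following operation on an arbitrary $G\in\cA(n,m)$. Choose two vertices in different non-tree components, which is possible in at least $N\widetilde N/2$ ways, and join them. Then choose another vertex that is a leaf of a non-tree component, and delete its edge. The result $G'$ lies in $\cA(n,m)$ and has $\kappa+1$ tree components. Its core has $c'\leq c+2\tau$ vertices, where $\tau$ is the largest height of a tree attached to the core of $G$.

To recover $G$, we choose an isolated vertex of $G'$, its former neighbour, and a bridge in the core of $G'$. There are at most $(\kappa+1)Nc'$ choices, and this number is determined by $G'$. If $I$ is the number of leaves in the non-tree components of $G$, we conclude that
\[
\EE\left[\frac{\widetilde N\max(I-2,0)}{2(\kappa+1)(c+2\tau)}\right]\leq1,
\]
where the fraction is read as $0$ if $c=0$.

In the present case $c=o(N)$. The Pr\"ufer code of the attached forest therefore shows that whp $I\geq N/4$. Moreover $\tau=O_p(\sqrt N)$. Indeed, a uniform rooted forest with $c$ trees arises from a uniform rooted tree by deleting $c-1$ random edges \cite{Pit}, and that tree has height $O_p(\sqrt N)$ \cite{RSz}. Markov's inequality now gives
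\[
\widetilde N=O_p\left((\kappa+1)(c+\sqrt D)/D\right)=O_p(b).
\]

\pf{lem:mass}
Part (i) follows from \eqref{eq:B}. For (ii), choose $Y$ with probability proportional to $w(Y)x^{|Y|}$. Since deleting a component preserves membership in $\cA$, the expected number of $k$-cycles is at most $x^k/(2k)$. Hence $\EE|Y|\leq1/(2\eps)$, and Markov's inequality applies.

For (iii), put $\zeta=xe^{1-x}$. Then $e^{-\eps^2}\leq\zeta\leq1$ and $\EE\zeta^{N_c}=x^c$. The first bound is Markov's inequality applied to $\zeta^{N_c}$. For the second, let $V=N_c+\xi_{\kappa_0+1}+\cdots+\xi_\kappa$. Then
\[
q_\kappa(c)=\sum\nolimits_df_{\kappa_0}(d)\PP[V=D_0-d]\leq\EE\zeta^V\cdot\zeta^{-D_0}\max_df_{\kappa_0}(d)\zeta^d.
\]
Here $\EE\zeta^V\leq x^c$, and the maximum is at most $C_L/b_0$ by Lemma \ref{lem:f}.

For (iv), take $Y=\emptyset$ and $c=\lceil\sqrt{\ell n}\,\rceil$. Then $B_S(c)\geq(c/(6\ell))^{j-1}$. Lemma \ref{lem:given}(i) and \eqref{eq:g1} give $q_\kappa(c)\geq n^{-C}C^{-\ell}$.

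\pf{lem:upper}
For (i) and (ii), put $\eps=(2C_0/\kappa_0)^{1/3}$. We apply Lemma \ref{lem:mass}(iii) with $2\eps$, and use $(1-2\eps)e^\eps\leq1-\eps$ and $\phi(\ell)\leq(2\kappa_0)^{-\ell}$. By Lemma \ref{lem:mass}(i),
\[
\sum\nolimits_\Gamma W(\Gamma)2^\ell e^{\eps c}\leq Cb_0^{-1}e^{C|\mu|}\cY(\eps)\sum\nolimits_\ell\left(\frac{C_0}{\kappa_0\eps^3}\right)^\ell\leq Cb_0^{-1}e^{C|\mu|}\cY(\eps).
\]
We compare this with the cores $\Gamma=Y$ with $c\leq1/\eps$, for which $N_c=O_p(b_0)$. In case (i) they have $q_{\kappa_0}(c)=\Omega(1/b_0)$ by Lemma \ref{lem:f}(i). In case (ii) they have
\[
q_{\kappa_0}(c)=\Omega(\kappa_0D_0^{-5/2})=\Omega(b_0^{-1}\mu^{-5/2})
\]
by Lemma \ref{lem:f}(ii). Lemma \ref{lem:mass}(ii) now shows that $\EE[2^\ell e^{\eps c}]$ is $O(1)$ in case (i) and $e^{O(\mu)}$ in case (ii). Both claims follow from Markov's inequality.

For (iii), put $\eps=(\Lambda/n)^{1/2}$, so that $\eps^{-3}\leq\Lambda$. The first bound in Lemma \ref{lem:mass}(iii) gives in the same way
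\[
\sum\nolimits_\Gamma W(\Gamma)2^\ell e^{\eps c}\leq e^{4\Lambda}\eps^{-1/2}2^{\ell_0}\sum_{\ell\geq\ell_0}\frac{(C_0\eps^{-3})^\ell}{(\ell-\ell_0)!}\leq\eps^{-3\ell_0}e^{O(\Lambda)}.
\]
We also have $Z\geq\eps^{-3\ell_0}e^{-O(\Lambda)}$. For $m<n$ this is shown by the empty core. For $m\geq n$ we apply Lemma \ref{lem:mass}(iv) to the comb of excess $\max(1,\ell_0)$. Hence $\EE[2^\ell e^{\eps c}]\leq e^{O(\Lambda)}$, and (iii) follows.

\pf{lem:structure}
For $\alpha=3$ we take $p=0$.

Let $\alpha=2$; again we take $p=0$. Some union of $M$ cycles is not in $\cA$. Contract each component $Q$ of the spanning subgraph of $K$ formed by the short edges. We obtain a multigraph $K^*$ with $j$ edges and, say, $v^*$ vertices. Disjoint cycles of $K^*$ lift to disjoint cycles of $K$ that contain long edges, and these can be lengthened at will. So $K^*$ has no $M$ disjoint cycles, and a set $R$ of $O(1)$ vertices meets all its cycles.

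Let $r_Q$ be the cycle rank of $Q$. Then $\ell=j-v^*+\sum_Qr_Q$. As $K$ has minimum degree at least three, $\deg_{K^*}(Q)+2r_Q\geq3$. The degrees outside $R$ sum to at most $j+v^*$, because $K^*-R$ is a forest. Hence $3(v^*-|R|)\leq j+v^*+2\sum_Qr_Q$, which rearranges to $j\leq2\ell+3|R|$.

From now on let $\alpha<2$. Then $K$ has only boundedly many disjoint cycles. Choose a set $R$ of $O(1)$ vertices such that $F=K-R$ is a forest. For a connected set $X$ of vertices of $F$, let $\partial(X)$ be the number of edges of $K$ leaving $X$, and let $j(X)$ be the number of long edges with an end in $X$. We call $X$ \emph{heavy} if $j(X)>\alpha\,\partial(X)$.

\smallskip
\emph{Step 1: a heavy set yields a petal of slope greater than $\alpha$.} Take the tree $K[X]$, add a pendant edge for each edge leaving $X$, and mark the long edges. All inner vertices have degree at least three, and the slope (marked edges per leaf) exceeds $\alpha$. We reduce this tree by contracting unmarked inner edges, deleting branches, and suppressing vertices of degree two. An edge created by a suppression is marked if one of its two parts was.

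First contract all unmarked inner edges. Then, while some vertex has degree at least four, delete a branch of smallest slope at this vertex. The slope does not decrease. We reach a tree with inner degrees three in which only pendant edges can be unmarked. Say it has $j'$ marked edges and $k$ leaves.

Suppose that $j'\geq k$. Deleting an unmarked edge and suppressing its inner end lowers $k$ by one and $j'$ by at most one, so the slope does not decrease. Repeating this, we reach a full petal.

Suppose that $j'<k$. If three marked edges meet at a vertex, we can reduce to the full petal of rank two, which has slope $1>j'/k$. Otherwise each inner vertex has an unmarked pendant edge, and the marked edges form a path. If this path ends at an inner vertex, delete one of the two unmarked edges there and suppress the vertex. We reach the fan petal of rank $j'$, whose slope is $j'/(j'+1)\geq j'/k$.

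Within each of the two families of petals, we can reduce the rank by one, and the slope increases with the rank. Hence every heavy set reduces to a member of a fixed finite set $\mathcal P$ of petals of slope greater than $\alpha$. None of them is admitted. So there is $p_0$ such that none of their flowers of order $p_0$ lies in $\cA$.

\smallskip
\emph{Step 2: there are only boundedly many disjoint heavy sets.} Suppose that there are $M$ of them, and regard each as a single vertex of the forest $F$. Every vertex of this forest still has at least three incident edges, counting those to $R$. Root each tree at a vertex adjacent to $R$. In the resulting order, the heavy sets contain an antichain or a chain of size at least $\sqrt M$. We keep the whole antichain, or the second, fourth, \ldots\ member of the chain from the top. No two kept sets are adjacent.

We claim that each component $Q$ of the forest without the kept sets has an edge to $R$. This is clear if $Q$ contains a root or a vertex without children. In the remaining case $Q$ lies between two consecutive kept sets of the chain, so it contains a discarded member of the chain. A third edge at that member leads to $R$, or to a subtree without kept sets, which contains a vertex without children. This proves the claim.

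Contract each such $Q$ into a neighbour in $R$. Now all edges leaving kept sets end in $R$. As long as some kept set has two different neighbours in $R$, use it to contract these neighbours into one vertex, and discard it. This happens fewer than $|R|$ times. If $M$ is large, then $p_0$ of the remaining sets have the same unique neighbour and reduce to the same petal in $\mathcal P$. The reductions of Step 1 are minor operations, and long edges may be lengthened beforehand. Thus $\cA$ contains a flower of order $p_0$ of this petal, a contradiction.

\smallskip
\emph{Step 3: counting.} For a family of subtrees of a forest, the largest number of disjoint members equals the smallest number of vertices meeting all members. So we can enlarge $R$ to a set $R'$ of $O(1)$ vertices that meets all heavy sets. Let $p$ be the number of components of the forest $S-R'$. These correspond to the components $X$ of $K-R'$ and to the subdivided edges of $K$ with both ends in $R'$. Let $p'$ be the number of the latter. Each $X$ contributes $\partial(X)-1$ to the excess, and each edge within $R'$ contributes $1$. Therefore
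\[
\sum\nolimits_X\partial(X)+2p'\leq\ell+p+|R'|.
\]
No $X$ is heavy. If $\alpha\geq1/2$, we get $j\leq\alpha\sum_X\partial(X)+p'\leq\alpha(\ell+p+|R'|)$. Otherwise $\alpha=0$, so the petal of rank one is not admitted. Then only $O(1)$ long edges have both ends in $R'$, and $j=O(1)$.

Finally, a labelled skeleton on $v$ vertices is determined by $R'$, the edges meeting $R'$, and a forest with $p$ components on $v'\leq v$ vertices. There are at most $C^v$ choices for the first two items. There are $v'![z^{v'}]U(z)^p/p!\leq v!\,e^v/p!$ choices for the forest. Dividing by $v!$ and summing over $v\leq C\ell$ completes the proof.

\pf{lem:examples}
If $\alpha=3$, take the comb and $p=0$. If $\alpha=2$ and $\cA$ contains all unions of triangles, take the comb with each loop shortened to a triangle. Then $j=2\ell-1$, and we put $p=0$.

Otherwise $\alpha$ is a supremum of slopes. If it is attained by an admitted petal of rank $r$, join $p$ copies as in a flower and make the marked edges long. Then $\ell=rp-1$ and $j=\alpha(r+1)p$, and there are at most $C^pp!$ automorphisms.

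If the supremum is not attained, there are two possibilities. Either $\alpha=1$ and all fan petals are admitted, or $\alpha=2$ and full petals of unbounded rank are admitted. Large cubic trees contain long paths. So in the second case $\cA$ admits, for every rank, the full petal whose inner vertices form a path. In both cases we take a single copy of rank $\ell+1$, identify its leaves, make the marked edges long, and put $p=0$.

\pf{lem:growth}
For $\sigma\in[1/2,2]$ define
\[
k_\ell(\sigma)=\sum_{S\in\cK_\ell}w(S)\sigma^{\lambda(S)},\qquad s_\ell(\sigma,\eta)=\sum_Sw(S)\sigma^{\lambda(S)}\eta^{3\ell-j(S)},
\]
where the second sum is over all skeletons of excess $\ell$. Let $\gamma(\sigma)=\liminf k_\ell(\sigma)^{1/\ell}$. Inserting a lollipop shows that $k_{\ell+1}(\sigma)\geq k_\ell(\sigma)/C$. So $1/C\leq\gamma(\sigma)\leq C$.

\smallskip
\emph{Step 1.} We show that
\begin{equation}\label{eq:semi}
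\lim_{\eta\to0}\limsup_{\ell\to\infty}s_\ell(\sigma,\eta)^{1/\ell}\leq\gamma(\sigma).
\end{equation}
Since $k_\ell\leq a_\ell/(2\ell)!\leq s_\ell(1,\eta)$, this gives the first assertion with $\gamma=\gamma(1)$.

By the exponential formula it suffices to consider connected skeletons. Fix a small $\beta>0$. The skeletons with $j<(3-\beta)\ell$ contribute at most $(C\eta^\beta)^\ell$, which is negligible for small $\eta$. So let $j\geq(3-\beta)\ell$, and let $\ell$ be large. The kernel $K$ has $2\ell-d$ vertices and $3\ell-d$ edges, where $d=\sum_x(\deg x-3)\leq\beta\ell$.

Delete from $K$ all short edges and all edges at vertices of degree at least four. Using Lemma \ref{lem:tools}(iii), delete further edges so that all components have at most $\beta^{-2}$ vertices. Finally, delete all edges of the components whose isomorphism type occurs fewer than $h$ times. In total we delete $e_0\leq C\beta\ell$ edges, with $C$ independent of $\beta$. We call the remaining components \emph{pieces}. There are $p\leq e_0+1$ of them, and they have maximum degree at most three. Saying that a vertex of degree $i$ has $3-i$ \emph{free ports}, each piece has a free port, and there are $2e_0-d$ free ports in all.

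Let $\mathcal T$ be the set of isomorphism types of the pieces. More than $2\ell$ edges remain, so some piece contains a cycle. By Lemma \ref{lem:stretch}, every disjoint union of cycles and simple subdivisions of members of $\mathcal T$ lies in $\cA$.

There are only $O_\beta(\ell^3)$ choices of $(\mathcal T,p,d,e_0)$, so we fix one. Consider the sequences $(P_1,\ldots,P_p)$ of members of $\mathcal T$, each with a free port, that have $2\ell-d$ vertices and $2e_0-d$ free ports in total. Let $\Sigma$ be the sum of $\prod_iw(P_i)\sigma^{\mathrm{loops}(P_i)}$ over these sequences.

We first bound the skeletons in terms of $\Sigma$. Order the pieces of a skeleton, which is possible in $p!$ ways. Contracting them gives a labelled simple graph in $\cA$ on $p$ vertices with at most $e_0$ edges. There are at most $C^pp!$ such graphs. Given this graph, the deleted edges, with their ends and lengths, can be restored in at most $(C\beta^{-4})^{e_0}$ ways. Also, $\lambda(S)$ differs from the number of loops in the pieces by $O(e_0)$. Therefore the skeletons under consideration satisfy
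\begin{equation}\label{eq:cut}
\sum\nolimits_Sw(S)\sigma^{\lambda(S)}\leq\Sigma\exp\left(C\beta\log(1/\beta)\ell\right).
\end{equation}

Next we bound $\Sigma$. Concatenate $i$ of the sequences. Take a new path with $ip$ vertices and join its vertices, in order, to one free port of each piece. Join every remaining free port, including those at the two ends of the path, to a new vertex with a loop. All added edges are bridges or loops. So we obtain a member of $\cK_{\ell_i}$, where $\ell_i=i(\ell-d+e_0)+1$.

At most $C\beta i\ell$ vertices are new. If we specify the new vertices, the path among them, and its direction, then the sequences can be read off. Automorphisms preserving this information act on the individual pieces, and at most $C^{\beta i\ell}$ of them act trivially on all pieces. Consequently,
\[
k_{\ell_i}(\sigma)\geq\Sigma^i\exp\left(-C\beta\log(1/\beta)i\ell\right).
\]
The $\ell_i$ form an arithmetic progression, and $k_{\ell'+1}(\sigma)\geq k_{\ell'}(\sigma)/C$ for all $\ell'$. Letting $i\to\infty$, we obtain $\Sigma\leq\gamma(\sigma)^\ell\exp(C\beta\log(1/\beta)\ell)$. With \eqref{eq:cut} and $\beta\to0$ this proves \eqref{eq:semi}.

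\smallskip
\emph{Step 2.} Suppose that, along a subsequence, the members of $\cK_\ell$ with some prescribed number $(\rho+o(1))\ell$ of lollipops have weight $\gamma^{\ell-o(\ell)}$. We claim that $\rho=\rho_0:=3/(2\gamma)$.

In $\cK_\ell$ with $\ell\geq2$ the lollipops correspond to the loops, so an insertion raises $\lambda$ by $0$ or $1$. Fix $t>0$ and insert $i=\lfloor t\ell\rfloor$ lollipops one after another. In each step there are at least $3\ell$ insertions and at most $(\rho+t+o(1))\ell$ deletions. Taking the factor $2$ from automorphisms into account, we get
\[
k_{\ell+i}\geq\gamma^{\ell-o(\ell)}\left(\frac{3}{2(\rho+t)}\right)^i.
\]
Hence $\gamma\geq3/(2(\rho+t))$, and letting $t\to0$ gives $\rho\geq\rho_0>0$. For small $t$, deleting $i$ lollipops gives in the same way $k_{\ell-i}\geq\gamma^{\ell-o(\ell)}(2(\rho-t)/3)^i$. So $\rho\leq\rho_0$, as claimed.

By compactness, for each $\delta>0$ the members of $\cK_\ell$ with $|\lambda-\rho_0\ell|>\delta\ell/2$ carry an exponentially small fraction of $k_\ell$. For $\sigma$ sufficiently close to $1$ it follows that
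\[
\log\gamma(\sigma)\leq\log\gamma+\rho_0\log\sigma+(\delta/2)|\log\sigma|.
\]
The skeletons with $\lambda>(\rho_0+\delta)\ell$ contribute at most $\sigma^{-(\rho_0+\delta)\ell}s_\ell(\sigma,\eta)$ to the sum in the lemma, for any $\sigma>1$. By \eqref{eq:semi}, this is exponentially smaller than $\gamma^\ell$ if we choose first $\sigma$ close to $1$ and then $\eta$ small. The lower tail is treated with $\sigma<1$. The skeletons with $j<(3-\delta)\ell$ contribute at most $(C_0\eta^\delta)^\ell$. This proves the lemma.

\pf{lem:many}
Fix $J$. In (R1), put $\eps=D_0^{-1/2}$. By Lemma \ref{lem:mass}(i) and (iii), the cores with $j\leq J$ have mass at most
\[
Cb_0^{-1}\cY(\eps)\sum\nolimits_\ell(C_0/\kappa_0)^\ell D_0^{\min(J,3\ell)/2}=O\left(b_0^{-1}\cY(\eps)\mu^{J/2}\right).
\]
For the cores with $c\leq\sqrt{b_0}$ we use $q_\kappa(c)\leq C/b_0$ and $1\leq C(1-\eps')^c$, where $\eps'=(2C_0/\kappa_0)^{1/3}\geq\eps$. By Lemma \ref{lem:mass}(i) their mass is $O(b_0^{-1}\cY(\eps))$.

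Now take the comb of a fixed excess $\ell$, any $Y$ with $c_0\leq\sqrt{D_0}$, and any $c_1\in[\sqrt{D_0},2\sqrt{D_0}]$. Then $q_\kappa(c)=\Omega(1/D_0)$ by Lemma \ref{lem:given}(i) and \eqref{eq:g1}. Lemma \ref{lem:mass}(ii) yields
\[
Z=\Omega\left(\cY(\eps)\kappa_0^{-\ell}D_0^{3\ell/2-1}\right)=\Omega\left(b_0^{-1}\cY(\eps)\mu^{3\ell/2-1}\right).
\]
As $\mu\to\infty$, a large $\ell$ proves both claims in (R1).

In (R2), Lemma \ref{lem:mass} with $\eps=n^{-1/2}$ shows that the cores with $j\leq J$ have mass at most $n^{O(1)}C_0^{\ell_0}$. Apply Lemma \ref{lem:mass}(iv) to the comb of excess $\ell_0+i$. If $\ell_0\to\infty$, we take $i=0$ and get $Z\geq n^{-C}(n/(C\ell_0))^{3\ell_0/2}$. This exceeds $C_0^{\ell_0}$ by a superpolynomial factor, since $\ell_0=o(n)$. If $\ell_0$ is bounded, we take $i$ to be a large constant and get $Z=\Omega(n^{3i/2-3i/5-C})$.

\pf{lem:typical}
By Lemmas \ref{lem:upper} and \ref{lem:many}, whp $\ell\to\infty$, $\ell=o(D)$, $1\leq c=o(D)$, and $D/b\to\infty$. Moreover, $\kappa/(cD)\to0$: in (R1) because $c\geq\sqrt{b_0}$, and in (R2) because $\kappa=o(n)$. Lemma \ref{lem:given} therefore gives $N\geq D-O_p(b)$. In (R1) it also gives $N\leq D+O_p(b)$, while in (R2) we have $N\leq n\sim D$. So whp $N\sim D$.

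Next, condition on $S$ and $c$. Then $Y$ has probability proportional to $w(Y)B_S(c-|Y|)$, on a family closed under deleting components. By \eqref{eq:B}, we have $B_S(c_1-k)\leq(1-k/c)^{j-1}B_S(c_1)$ for $k\leq c_1\leq c$. Hence the expected number of $k$-cycles in $Y$ is at most $(1-k/c)^{j-1}/(2k)$. It follows that the conditional expectation of $c_0$ is at most $c/(2j)$, so whp $c_0=o(c)$.

Let $N'$ be the number of vertices in components with at least two cycles. Given the core and $N$, symmetry shows that $N-N'$ has mean $Nc_0/c$. So whp $N'\sim D$.

Now condition on all components with at most one cycle. This fixes $\ell$, $Y$, and $N'$, and we may assume $1\ll\ell\ll N'$. The pair $(S,c_1)$ has probability proportional to
\begin{equation}\label{eq:pair}
w(S)B_S(c_1)g_{c_1}(N'),
\end{equation}
subject to $S\cup Y\in\cA$. All members of $\cK_\ell$ satisfy this constraint.

For fixed $L$, the terms with $c_1\leq L\ell$ sum to at most $C_L^\ell N'^{-3/2}$, because $B_S(c_1)\leq2^{c_1}$. The comb with $c_1=\lceil\sqrt{\ell N'}\,\rceil$ alone contributes at least $C^{-\ell}(N'/\ell)^{(3\ell-1)/2}N'^{-3/2}$. Hence $c_1/\ell\to\infty$ in probability.

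Given such a $c_1$, for each fixed $\eta>0$ and large $n$ all skeletons satisfy
\[
B_S(c_1)\leq\binom{c_1}{j-1}\leq\binom{c_1}{3\ell-1}\eta^{3\ell-j}.
\]
The members of $\cK_\ell$ have $B_S(c_1)=\binom{c_1}{3\ell-1}e^{-o(\ell)}$. By Lemma \ref{lem:growth}, whp $j\sim3\ell$ and $\lambda\sim3\ell/(2\gamma)$.

Finally, condition on $S$ instead of $c_1$. By \eqref{eq:B} and \eqref{eq:g}, increasing $c_1$ by one multiplies \eqref{eq:pair} by
\[
\left(1+\frac{j-1}{c_1-v+1}\right)\left(1+\frac1{c_1}\right)\left(1-\frac{c_1}{N'}\right).
\]
This factor decreases in $c_1$. At $c_1\sim y\sqrt{jN'}$ with fixed $y>0$, its logarithm is $(1/y-y+o(1))\sqrt{j/N'}$. So outside the interval $(1\pm\delta)\sqrt{jN'}$ the terms decay geometrically on the scale $\sqrt{N'/j}=o(\sqrt{jN'})$. Thus whp $c_1\sim\sqrt{jN'}\sim\sqrt{3\ell D}$.

\pf{lem:conv}
For fixed $i$, \eqref{eq:g} gives $g_c(d-i)\sim g_c(d)$. For $i\leq d/2$ the ratio of these two numbers is bounded by \eqref{eq:g2}, so dominated convergence handles these terms. By \eqref{eq:g2} again, the terms with $i>d/2$ sum to at most
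\[
Cd^{-5/2}\sum\nolimits_{d'\leq d/2}g_c(d')\leq Cg_c(d)/d.
\]

\section{Concluding remarks}
For classes with $\theta<3/5$, Theorem \ref{thm:second} locates the end of the linear law, but it does not describe $A(n,m)$ for $m\geq n$. For $\theta=0$ it leaves a logarithmic gap. When $m-n\gg n^\theta$, we expect the number of tree components to be much smaller than the excess. Estimates with errors of the form $C^\ell$ cannot then determine it. For $\theta=3/5$ we overcame this with lollipops. For the other exponents one would need a substitute adapted to the optimal petals.

\begin{conjecture}
Let $\cA$ be bridge-closed with $\theta>0$. If $n^\theta\ll m-n\ll n$, then whp $n-|H_1|=o(n^\theta)$ in $A(n,m)$.
\end{conjecture}

Adding bridges is what merges the large components in Lemma \ref{lem:giant}. It would be interesting to know which other minor-closed classes have a unique giant component.

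\end{document}
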